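\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\aut{\operatorname{Aut}}

\title[Proper self-mappings of the tetrablock]{A quadratic differential and proper self-mappings of the tetrablock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Kosi\'nski's theorem that every proper holomorphic self-mapping of the tetrablock is an automorphism. It rests on one explicit quadratic differential, which vanishes along all analytic discs in the boundary. Extension of the mapping to the boundary, the Shilov boundary and rigidity theorems for symmetric domains are not needed.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\mathcal S\cong\mathbb C^3$ be the space of complex symmetric $2\times2$ matrices $z=(z_{ij})$. Its open unit ball in the operator norm is the Cartan domain $\mathcal R_{II}$. The \emph{tetrablock} is the bounded domain $\mathbb E:=\Pi(\mathcal R_{II})$, where
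$$\Pi:\mathcal S\to\mathbb C^3,\qquad \Pi(z)=(z_{11},z_{22},\det z).$$

This domain was introduced in \cite{AWY} in connection with $\mu$-synthesis, and its automorphisms were found in \cite{You}. Our aim is a simple proof of the following result of Kosi\'nski \cite{Kos}, which Ghosh and Zwonek \cite{Gho-Zwo} later extended to two-to-one images of Lie balls of dimension at least three.

\begin{theorem}\label{main}
Every proper holomorphic mapping $\varphi:\mathbb E\to\mathbb E$ is an automorphism.
\end{theorem}

As in \cite{Kos}, we deduce it from a lifting property by counting multiplicities. The lifting property is stated there for $f=\varphi\circ\Pi$.

\begin{theorem}\label{lift}
Every proper holomorphic mapping $f:\mathcal R_{II}\to\mathbb E$ has the form $f=\Pi\circ\psi$ with $\psi\in\aut(\mathcal R_{II})$.
\end{theorem}

The argument in \cite{Kos} has three stages. First, $f$ is extended past the boundary by an adaptation of Bell's Bergman kernel method \cite{Bel}. Next, the extension is shown to preserve Shilov boundaries. Finally, a local lift near a Shilov boundary point is continued to an automorphism by a theorem of Tumanov--Henkin type \cite{Tum-Hen}.

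The present proof uses none of these. We write down a quadratic differential $\omega$ on $\mathbb C^3$ and show, by the maximum principle, that $f^*\omega$ is at each point a multiple of the determinant form on $\mathcal S$. Such a multiple has rank $0$ or $3$. This fact about ranks implies both that $f$ lifts globally and that the lift is unbranched.

Our use of the maximum principle is the classical one of Remmert and Stein \cite{Rem-Ste}. The idea that proper mappings between symmetric domains of higher rank respect the directions of boundary components comes from Mok and Tsai \cite{Mok-Tsa}. It was developed by Tsai \cite{Tsa} and, for equidimensional mappings, by Tu \cite{Tu}; Lemmas~\ref{conf} and~\ref{unbr} are in the spirit of these papers. The conformal structure given by the determinant is also classical (see \cite{Kob-Och}). What we add is the differential $\omega$, and the use of its degeneracy to lift $f$.

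\bigskip

We denote the unit disc by $\mathbb D$. A \emph{quadratic differential} is a field of complex quadratic forms on tangent spaces with holomorphic coefficients. All products of differentials are symmetric: $(du\,dw)(v)=du(v)\,dw(v)$. We use the following basic facts (see \cite[Chapter 15]{Rud}). A proper holomorphic mapping between domains in $\mathbb C^n$ is onto and has a finite multiplicity $m$: the fibres over points outside a proper analytic subset have $m$ elements, and no fibre has more. Multiplicities multiply under composition, and a mapping of multiplicity one is biholomorphic.

\section{Conformality of proper holomorphic mappings onto the tetrablock}

Put $q(x):=x_1x_2-x_3$. Then $(x_1,x_2,q)$ are global coordinates on $\mathbb C^3$, in which $\Pi$ becomes $z\mapsto(z_{11},z_{22},z_{12}^2)$. So $\Pi:\mathcal S\to\mathbb C^3$ is proper, open, of multiplicity $2$, and locally biholomorphic over $\{q\neq0\}$. Two points of a fibre are conjugate by $\operatorname{diag}(1,-1)$, so they have the same norm. Hence
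\begin{equation}\label{pre}
\Pi^{-1}(\mathbb E)=\mathcal R_{II},\qquad \Pi^{-1}(\partial\mathbb E)=\partial\mathcal R_{II}.
\end{equation}

Define quadratic differentials on $\mathcal S$ and on $\mathbb C^3$, respectively, by
$$Q:=dz_{11}\,dz_{22}-(dz_{12})^2,\qquad \omega:=4q\,dx_1\,dx_2-(dq)^2.$$
Thus $Q(v)=\det v$, which is a non-degenerate form. From $q\circ\Pi=z_{12}^2$ we get
\begin{equation}\label{pull}
\Pi^*\omega=4z_{12}^2\,Q.
\end{equation}

\begin{lemma}\label{disc}
If $h:\mathbb D\to\mathbb C^3$ is holomorphic and $h(\mathbb D)\subset\partial\mathbb E$, then $h^*\omega=0$.
\end{lemma}

\begin{proof}
This is clear if $q\circ h\equiv0$. Otherwise, on some small disc $U\subset\mathbb D$ we have $h=\Pi\circ z$ with $z:U\to\mathcal S$ holomorphic, and $\|z\|\equiv1$ by \eqref{pre}. Fix $\mu_0\in U$ and a unit vector $\xi\in\mathbb C^2$ with $|z(\mu_0)\xi|=1$. The Euclidean norm of the holomorphic mapping $\mu\mapsto z(\mu)\xi$ attains its maximum at $\mu_0$, so this mapping is constant. Thus $z'\xi\equiv0$, whence $\det z'\equiv0$. By \eqref{pull}, $h^*\omega$ vanishes on $U$, and therefore on $\mathbb D$.
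\end{proof}

Call a quadratic differential on an open subset of $\mathcal S$ \emph{conformal} if at each point it is a scalar multiple of $Q$, possibly zero. By continuity, it is enough to check this on a dense set.

\begin{lemma}\label{conf}
If $f:\mathcal R_{II}\to\mathbb E$ is proper and holomorphic, then $f^*\omega$ is conformal.
\end{lemma}

\begin{proof}
Fix $p\in\mathcal R_{II}$ and put $s:=(1-pp^*)^{1/2}$, so that $s^t=(1-p^*p)^{1/2}$. The M\"obius transformation
$$M(z):=p+sz(1+p^*z)^{-1}s^t$$
is an automorphism of $\mathcal R_{II}$ (see \cite{Hua}). It satisfies $M(0)=p$ and $M'(0)v=svs^t$.

Let $\xi,\eta$ be the columns of a unitary matrix $u$. The matrix $\lambda\xi\xi^t+\mu\eta\eta^t=u\operatorname{diag}(\lambda,\mu)u^t$ has norm $\max\{|\lambda|,|\mu|\}$, so
$$F(\lambda,\mu):=f\bigl(M(\lambda\xi\xi^t+\mu\eta\eta^t)\bigr)$$
is a proper mapping $\mathbb D^2\to\mathbb E$. Consider the holomorphic function
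$$H(\lambda,\mu):=\omega_{F(\lambda,\mu)}\Bigl(\frac{\partial F}{\partial\mu}(\lambda,\mu)\Bigr).$$
By Montel's theorem, every sequence $(\lambda_n)\subset\mathbb D$ with $|\lambda_n|\to1$ has a subsequence along which $F(\lambda_n,\cdot)$ converges locally uniformly, together with its derivative. The limit maps $\mathbb D$ into $\partial\mathbb E$, because $F$ is proper. By Lemma~\ref{disc}, $H(\lambda_n,0)\to0$ along this subsequence. Consequently $H(\lambda,0)\to0$ as $|\lambda|\to1$, and the maximum principle gives
$$0=H(0,0)=(f^*\omega)_p\bigl((s\eta)(s\eta)^t\bigr).$$

Here $\eta$ is an arbitrary unit vector and $s$ is invertible. By homogeneity, the quadratic form $(f^*\omega)_p$ vanishes at all $v\in\mathcal S$ with
$$(v_{11},v_{22},v_{12})=(\alpha^2,\beta^2,\alpha\beta),\qquad\alpha,\beta\in\mathbb C.$$
Of the six quadratic monomials in $v$, only $v_{11}v_{22}$ and $v_{12}^2$ give the same monomial in $\alpha,\beta$. So $(f^*\omega)_p$ is a multiple of $v_{11}v_{22}-v_{12}^2=Q(v)$.
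\end{proof}

\section{Proof of Theorem~\ref{lift} and the application to the tetrablock}

We shall play two observations on ranks against each other.

\begin{remark}\label{rank}
\textit{a)} At each point, a conformal differential has rank $0$ or $3$.

\textit{b)} If a holomorphic mapping has finite fibres, then its restriction to any $d$-dimensional complex submanifold has rank $d$ somewhere. Otherwise the rank theorem, applied at a point where the restriction has maximal rank, would give a fibre of positive dimension.
\end{remark}

\begin{lemma}\label{root}
Let $f:\mathcal R_{II}\to\mathbb C^3$ be a holomorphic mapping with finite fibres such that $f^*\omega$ is conformal. Then $g:=q\circ f$ is not identically zero and has a holomorphic square root on $\mathcal R_{II}$.
\end{lemma}

\begin{proof}
In the coordinates $(x_1,x_2,q)$ we have $f=(f_1,f_2,g)$, so $g\not\equiv0$ by Remark~\ref{rank}\,\textit{b)} with $d=3$. Near any regular point of the hypersurface $V:=\{g=0\}$ we may write $g=\tau^k$, where $k\geq1$ and $\tau$ is holomorphic with $d\tau\neq0$. In this neighbourhood
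$$f^*\omega=4\tau^k\,df_1\,df_2-k^2\tau^{2k-2}(d\tau)^2.$$

If $k=1$, then at points of $V$ this form equals $-(d\tau)^2$ and has rank $1$, contrary to Remark~\ref{rank}\,\textit{a)}.

If $k\geq3$, divide by $\tau^k$. The resulting differential
$$4\,df_1\,df_2-k^2\tau^{k-2}(d\tau)^2$$
is conformal off $V$, hence in the whole neighbourhood. At points of $V$ it equals $4\,df_1\,df_2$, which has rank at most $2$ and must therefore be zero. So at each of these points $df_1=0$ or $df_2=0$. As $g|_V=0$, the restriction of $f$ to this piece of $V$ has rank at most $1$ everywhere, contrary to Remark~\ref{rank}\,\textit{b)}.

Thus $g$ vanishes to order exactly $2$ at all regular points of $V$. Hence, at any point of $\mathcal R_{II}$, each irreducible factor of the germ of $g$ occurs with exponent $2$. So $g$ has holomorphic square roots locally, unique up to sign. Since $\mathcal R_{II}$ is convex, and so simply connected, it has a global one.
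\end{proof}

\begin{lemma}\label{unbr}
Let $\psi:\mathcal R_{II}\to\mathcal S$ be a holomorphic mapping with finite fibres such that $\psi^*Q$ is conformal. Then $\psi$ is locally biholomorphic.
\end{lemma}

\begin{proof}
Otherwise the zero set of the Jacobian of $\psi$ is non-empty, and so it contains a two-dimensional complex submanifold $W$. For $p\in W$ the form $(\psi^*Q)_p$ is degenerate, hence zero by Remark~\ref{rank}\,\textit{a)}. This means that $Q$ vanishes on the image $L$ of $\psi'(p)$. Then $L$ lies in its own $Q$-orthogonal complement, which has dimension $3-\dim L$. So $\dim L\leq1$ for every $p\in W$, contrary to Remark~\ref{rank}\,\textit{b)}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift}]
Put $g:=q\circ f$. By Lemmas~\ref{conf} and~\ref{root} we may define a holomorphic mapping
$$\psi:=\begin{pmatrix}f_1&\sqrt g\\ \sqrt g&f_2\end{pmatrix}:\mathcal R_{II}\to\mathcal S.$$
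Then $\Pi\circ\psi=f$, so $\psi$ maps $\mathcal R_{II}$ into itself by \eqref{pre}. It is a proper self-mapping, since for compact $K\subset\mathcal R_{II}$ the set $\psi^{-1}(K)$ is closed in the compact set $f^{-1}(\Pi(K))$.

By \eqref{pull} we have $f^*\omega=4g\,\psi^*Q$. Hence $\psi^*Q$ is conformal on the dense set $\{g\neq0\}$, and so everywhere. By Lemma~\ref{unbr}, $\psi$ is locally biholomorphic. Being proper, it is a covering of the simply connected domain $\mathcal R_{II}$, and thus an automorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{pre}, $\Pi:\mathcal R_{II}\to\mathbb E$ is proper and of multiplicity $2$. Theorem~\ref{lift} gives $\varphi\circ\Pi=\Pi\circ\psi$ for some $\psi\in\aut(\mathcal R_{II})$. If $m$ is the multiplicity of $\varphi$, the two sides have multiplicities $2m$ and $2$. Therefore $m=1$, and $\varphi$ is an automorphism.
\end{proof}

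\begin{remark}
The proof shows why the symmetrized bidisc, the two-dimensional analogue of $\mathbb E$, behaves differently. In two variables the non-degenerate form $d\lambda\,d\mu$ vanishes on a hyperplane, and Lemma~\ref{unbr} fails. Indeed, the branched mapping $(\lambda,\mu)\mapsto(\lambda^2,\mu^2)$ pulls this form back to $4\lambda\mu\,d\lambda\,d\mu$. It descends to the non-injective proper self-mapping $(y_1,y_2)\mapsto(y_1^2-2y_2,y_2^2)$ of the symmetrized bidisc (cf.\ \cite{Edi-Zwo}).
\end{remark}

\end{document}
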